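\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\up}{{\mathsf{u}}}
\newcommand{\dn}{{\mathsf{d}}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title[Product disks and blocks of state graphs]{Essential product disks and \\ blocks of state graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bartholomew, McQuarrie, Purcell, and Weser: for a prime, homogeneously adequate link diagram, every essential product disk in the upper polyhedron runs over a 2--edge loop of the state graph. The proof follows the boundary of the disk through the blocks of that graph. It uses nothing about the polyhedron beyond its definition.
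\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A diagram of a link in $S^3$ determines many spanning surfaces. When the link is hyperbolic and the surface is essential, the part of the surface complement that is not an $I$--bundle gives a lower bound on volume \cite{ast}. To read this bound from the diagram, one must locate the essential product disks in the surface complement. Lackenby did so for alternating links \cite{lackenby}. Futer, Kalfagianni, and Purcell cut the complement of a homogeneously adequate state surface into ideal polyhedra, and reduced the problem to just one of these, the upper polyhedron \cite{fkp}.

For prime semi-adequate diagrams, they showed that each essential product disk in the upper polyhedron runs over a 2--edge loop of the state graph \cite[Theorem~6.4]{fkp}. Bartholomew, McQuarrie, Purcell, and Weser extended this to prime homogeneously adequate diagrams \cite[Theorem~4.1]{bmpw}. Both proofs convert the disk to a normal square and trace its sides through a long sequence of cases. The proof in \cite{bmpw} takes thirteen lemmas, and relies on further results of \cite{fkp} about normal disks and the lower polyhedra. We know of no other proof.

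In this paper, we prove the theorem of \cite{bmpw}, with the same hypotheses and conclusion, by a short direct argument. The boundary of the disk consists of two arcs. If it runs over no 2--edge loop, these arcs trace embedded paths in the state graph, and so they visit the same blocks. An arc can cross a block in only three ways: downstream, upstream, or upstream and then downstream. We show that the two arcs never both finish a block downstream, and by symmetry never both begin one upstream. This forces them onto the two sides of a single chain of segments, and then primeness shows that the disk is not essential. Besides the Jordan curve theorem, the only outside result we need is that the blocks of a graph form a tree. There are no normal squares or lower polyhedra, and no separate cases for non-prime arcs or for the two resolutions. The earlier proofs also sort the loops into seven local types \cite[Proposition~4.4]{bmpw}. That list is not part of the theorem, and we neither use it nor reprove it.

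Why blocks? They correspond to Murasugi summands of the state surface, and have been used in this way by Cromwell \cite{cromwell} and Ozawa \cite{ozawa}. Futer used induction on cut vertices to shorten the proof of the fibering criterion of \cite{fkp}; see \cite{futer}. Closer to our subject, Kindred used Murasugi sums to show that a disk in the surface complement whose boundary is not contractible in the surface meets the link at least as many times as the length of a shortest cycle in the state graph \cite{kindred}. For a product disk of that kind, his statement gives a 2--edge loop somewhere in the graph, but does not place it on the boundary of the disk. We use blocks only as subsets of the projection sphere.

\subsection{Organization}

Section~\ref{sec:diagrams} contains the definitions, and encodes the shaded faces of the upper polyhedron in a directed graph. Section~\ref{sec:blocks} describes how a path in this graph crosses a block. The theorem is proved in Section~\ref{sec:EPDs}, and its consequence for volumes is recalled in Section~\ref{sec:volume}.

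\subsection{Acknowledgements}

Several ideas below come from \cite{fkp} and \cite{bmpw}. The view of a shaded face as a directed graph, with an upstream and a downstream direction, is from \cite{fkp}. Lemma~\ref{lemma:noreturn} does the job of the Utility and Adjacent Loop lemmas of those papers, and Step~2 of the main proof is in the spirit of \cite[Lemma~4.16]{fkp}. The use of primeness in Lemma~\ref{lemma:prime} is that of \cite[Lemma~6.9]{fkp} and \cite[Lemma~4.7]{bmpw}. Two arcs flanking a chain of segments also appear in \cite[Lemma~4.10]{bmpw}. None of these results is assumed here.

\section{Properties of Diagrams}\label{sec:diagrams}

In this section we fix notation and recall the upper polyhedron, following \cite[Section~2]{bmpw}. As in \cite{fkp}, diagrams are connected and lie on $S^2$.

\begin{define}\label{def:state}
A \emph{state} $\sigma$ assigns the $A$-- or the $B$--resolution to each crossing of a diagram. Resolving the crossings leaves disjoint \emph{state circles}. At each former crossing, join the two strands by a \emph{segment}. The circles and segments form a trivalent graph $H_\sigma\subset S^2$, and we call the components of $S^2-H_\sigma$ \emph{cells}. The \emph{state graph} $\GG_\sigma$ has the state circles as vertices and the segments as edges. A \emph{2--edge loop} is a pair of distinct segments joining the same two circles.
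\end{define}

\begin{define}\label{def:adequate}
The state is \emph{adequate} if no segment has both ends on one circle. It is \emph{homogeneous} if segments in the same complementary region of the state circles always come from the same resolution. The diagram is \emph{prime} if any simple closed curve crossing it transversely in exactly two points, away from the crossings, has a side free of crossings.
\end{define}

From now on, $\sigma$ is adequate and homogeneous.

\subsection{The upper polyhedron}

The boundary of the upper polyhedron $P_\sigma$ is drawn on top of $H_\sigma$. View a segment as vertical, with horizontal state circles at its ends. If it is an $A$--segment, cut small \emph{gaps} in the circles at its upper right and lower left, as in Figure~\ref{fig:local}, left. For a $B$--segment, use the mirror image. The components of what remains of $H_\sigma$ are zig-zags, and these are the \emph{ideal vertices} of $P_\sigma$.

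\begin{define}\label{def:shaded}
The \emph{shaded faces} of $P_\sigma$ are assembled from the following pieces.
\begin{enumerate}
\item An \emph{innermost disk} is a side of a state circle containing no other part of $H_\sigma$.
\item A \emph{tentacle} starts at each gap. Its \emph{head} is a strip that begins on the side of the circle opposite the segment, passes through the gap, and follows the segment to its other end. There the tentacle turns away from the segment. Its \emph{tail}, in which we include the corner, follows the second circle up to the next segment on that side. The start of the head is attached to the tail or innermost disk that runs past the gap.
\item A \emph{non-prime switch} is a strip along a non-prime arc, joining the tails at the two ends of the arc. The arcs belong to a fixed maximal collection. All we need to know is that each lies in one cell and has both ends on one state circle.
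\end{enumerate}
The unshaded regions are the \emph{white faces}.
\end{define}

Each of the two sides of a zig-zag is lined by a single shaded face, and white faces meet the zig-zag only at its ends.

\begin{define}[{\cite[Definition~2.16]{bmpw}}]\label{def:EPD}
An \emph{essential product disk}, or \emph{EPD}, in $P_\sigma$ is a properly embedded essential disk $E$ such that $\partial E$ crosses two distinct ideal vertices, once each, and otherwise lies in two shaded faces.
\end{define}

\begin{figure}
\begin{tikzpicture}[>=stealth]
\fill[green!35] (-2.2,1) rectangle (2.2,1.4);
\fill[green!35] (0,-1) rectangle (0.4,1);
\fill[green!35] (0,-1) rectangle (2.2,-0.6);
\fill[orange!45] (-2.2,-1.4) rectangle (2.2,-1);
\fill[orange!45] (-0.4,-1) rectangle (0,1);
\fill[orange!45] (-2.2,0.6) rectangle (0,1);
\draw[very thick] (-2.2,1)--(0,1)--(0,-1)--(2.2,-1);
\draw[very thick] (0.4,1)--(2.2,1);
\draw[very thick] (-2.2,-1)--(-0.4,-1);
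\draw[->] (0.2,1.2)--(0.2,-0.7);
\draw[->] (-0.2,-1.2)--(-0.2,0.7);
\fill (-0.7,1) circle (2.5pt);
\fill (0.7,-1) circle (2.5pt);
\node at (-0.7,1.7) {$x(s,C)$};
\node at (0.7,-1.7) {$x(s,C')$};
\node at (-2.55,1) {$C$};
\node at (-2.55,-1) {$C'$};
\begin{scope}[shift={(4.6,-1)}]
\draw[very thick] (-0.8,0)--(4,0);
\draw[very thick] (0,0)--(0,1);
\draw[very thick] (2.4,0)--(2.4,1);
\draw[dotted,thick] (0,1.4) circle (0.4);
\draw[dotted,thick] (2.4,1.4) circle (0.4);
\node at (0,1.4) {$\BB$};
\node at (2.4,1.4) {$\BB'$};
\node at (-0.25,0.5) {$s$};
\node at (2.1,0.55) {$s'$};
\draw[dashed,thick,rounded corners=8pt]
 (0.5,0)--(1.3,1)--(1.5,2.3)--(3.3,2.3)--(3.3,0.8)--(2.9,0);
\fill (0.5,0) circle (2.5pt);
\fill (2.9,0) circle (2.5pt);
\node at (0.5,-0.4) {$x(s,C)$};
\node at (2.9,-0.4) {$x(s',C)$};
\node at (3.6,1.6) {$\alpha$};
\node at (4.3,0) {$C$};
\end{scope}
\end{tikzpicture}
\caption{Left: the two tentacles along an $A$--segment $s$, with arrows on their heads. Right: the arc $\alpha$ of Lemma~\ref{lemma:confluence}.}
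\label{fig:local}
\end{figure}

\subsection{Shores}

We will keep track of an arc in a shaded face only through the heads that it uses.

\begin{define}\label{def:shore}
A \emph{shore} of a state circle $C$ is a pair $(C,F)$, where $F$ is a cell bordering $C$. It lies on the side of $C$ that contains $F$. A point of $C$ is \emph{ordinary} if it is not in a gap or on a segment. An ordinary point has two shores, one on each side of $C$.
\end{define}

Let $s$ be a segment joining $C$ to $C'$. Choose an ordinary point $x(s,C)$ of $C$ very close to the end of $s$, in the direction away from the gap. Its shore on the same side of $C$ as $s$ is \emph{inner}, and its other shore is \emph{outer}. The cell of the inner shore borders $s$. Note that $x(s,C)$ and $x(s,C')$ lie on one ideal vertex, namely the one containing $s$.

\begin{define}\label{def:Gamma}
Let $\Gamma$ be the directed graph whose vertices are the shores and whose edges are the heads. As in Figure~\ref{fig:local}, one head along $s$ flows from the outer shore at $x(s,C)$ to the inner shore at $x(s,C')$. The other flows from the outer shore at $x(s,C')$ to the inner shore at $x(s,C)$.

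A \emph{path}, in any graph, has no repeated vertex and may have length zero. A path in $\Gamma$ need not respect directions. Each of its steps runs \emph{downstream} (with the flow) or \emph{upstream} (against it). Writing $\dn$ or $\up$ for each step gives a word, the \emph{pattern} of the path.
\end{define}

Sending each shore to its circle and each head to its segment projects $\Gamma$ to $\GG_\sigma$.

\begin{remark}\label{rmk:side}
Suppose a head along $s$ has one end at a shore $X$ of $C$. By Definition~\ref{def:Gamma}, it flows into $X$ if $s$ and $X$ are on the same side of $C$, and out of $X$ if they are on opposite sides.
\end{remark}

\section{Lemmas on Blocks}\label{sec:blocks}

A \emph{block} of a graph is a maximal connected subgraph with no cut vertex of its own. We use the following standard facts about a connected graph without one--edge loops \cite[Section~3.1]{diestel}. Each edge lies in exactly one block. Each cycle, including a 2--edge loop, lies in a block. Finally, the bipartite graph that joins each block to each of its vertices is a tree. Because paths in a tree are unique, \emph{two paths in the graph with the same ends run through the same blocks in the same order, and change blocks at the same vertices.}

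All blocks below are blocks of $\GG_\sigma$.

\begin{lemma}[One side]\label{lemma:oneside}
Let $\Theta$ be a state circle $C$, or the union of $C$ and an arc that lies in a cell and has both ends on $C$. Then the interiors of all the segments of a block lie in one component of $S^2-\Theta$.
\end{lemma}

\begin{proof}
The block remains connected when the vertex $C$, if present, is deleted. By adequacy, each of its segments has an end on a circle other than $C$. So the union of its circles and segments, with $C$ removed, is a connected subset of $S^2-\Theta$.
\end{proof}

In particular, a block lies on a definite side of each state circle. The next lemma is where homogeneity enters the argument.

\begin{lemma}[Confluence]\label{lemma:confluence}
Suppose two distinct heads, along segments $s$ and $s'$, flow into the same shore $(C,F)$. Then $s$ and $s'$ belong to distinct blocks $\BB$ and $\BB'$. Moreover, no other shore of $C$ receives both a head along a segment of $\BB$ and a head along a segment of $\BB'$.
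\end{lemma}

\begin{proof}
The two heads along one segment end on different circles, so $s\neq s'$. The inner shores at $x(s,C)$ and $x(s',C)$ both equal $(C,F)$, so we may join these two points by an arc $\alpha$ in $F$. The segments $s$ and $s'$ meet $C$ from the same side. By homogeneity they come from the same resolution, so $x(s,C)$ and $x(s',C)$ are displaced from them in the same direction around $C$. Thus the cyclic order on $C$ is
\[ s,\quad x(s,C),\quad s',\quad x(s',C), \]
and $C\cup\alpha$ separates $s$ from $s'$. See Figure~\ref{fig:local}, right.

By Lemma~\ref{lemma:oneside}, the blocks $\BB$ and $\BB'$ of $s$ and $s'$ are distinct, and $C\cup\alpha$ separates every segment of $\BB$ from every segment of $\BB'$. A cell other than $F$ is disjoint from $C\cup\alpha$, so it cannot border segments of both blocks. This gives the last claim.
\end{proof}

\begin{lemma}[Three patterns]\label{lemma:patterns}
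A path of positive length in $\Gamma$ whose segments all lie in one block has pattern $\dn$, $\up$, or $\up\dn$.
\end{lemma}

\begin{proof}
Consider two consecutive steps, meeting at a shore $X$ of $C$. Their segments are on the same side of $C$, by Lemma~\ref{lemma:oneside}. By Remark~\ref{rmk:side}, the two heads both flow into $X$ or both flow out of $X$. Lemma~\ref{lemma:confluence} rules out the first option. Hence any two consecutive letters of the pattern read $\up\dn$, and there cannot be three letters.
\end{proof}

\section{Essential Product Disks}\label{sec:EPDs}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~4.1]{bmpw}}]\label{thm:main}
Let $\sigma$ be an adequate, homogeneous state of a prime diagram of a link in $S^3$, and let $E$ be an essential product disk in the upper polyhedron $P_\sigma$. Then $\GG_\sigma$ contains a 2--edge loop such that, for each of its two segments, $\partial E$ runs over a tentacle adjacent to that segment.
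\end{theorem}

First we translate the disk into the language of $\Gamma$.

\begin{lemma}[EPD to paths]\label{lemma:paths}
Given an EPD $E$, there are ordinary points $p$ and $q$ on distinct ideal vertices, and paths $\pi_1$ and $\pi_2$ in $\Gamma$, with the following properties.
\begin{enumerate}
\item The paths start at the two shores at $p$, one at each, and end at the two shores at $q$, one at each.
\item The curve $\partial E$ runs over every head used by $\pi_1$ or $\pi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\partial E$ crosses an ideal vertex along a segment, then it runs over both heads along that segment. Slide the crossing point along the zig-zag, just past an end of the segment; the curve enters no new head. So we may assume that $\partial E$ crosses its two ideal vertices at ordinary points $p$ and $q$. These cut $\partial E$ into two arcs, which leave $p$ on opposite sides of its circle and reach $q$ on opposite sides of its circle.

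Each tail, innermost disk, or non-prime switch lies in one cell and is attached to one circle, so it determines a shore. A switch determines the same shore as the tails it joins. Hence an arc in a shaded face changes shore only by running through a head, and our two arcs trace walks in $\Gamma$. Deleting closed subwalks gives $\pi_1$ and $\pi_2$.
\end{proof}

\begin{lemma}[No return]\label{lemma:noreturn}
If no two segments of a path in $\Gamma$ form a 2--edge loop, then the shores on the path belong to distinct state circles.
\end{lemma}

\begin{proof}
Otherwise, take a shortest subpath of positive length whose ends are shores of the same circle. It projects to a cycle of $\GG_\sigma$, or to one edge traversed twice. Either way its segments lie in one block. By adequacy it has more than one step, so its pattern is $\up\dn$ by Lemma~\ref{lemma:patterns}. Thus it consists of two distinct heads flowing out of one shore. The two heads along a single segment start on different circles, so these heads follow distinct segments. The segments join the same two circles, a contradiction.
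\end{proof}

\begin{lemma}[Equal shores]\label{lemma:prime}
If the diagram is prime, then two ordinary points with the same pair of shores lie on the same ideal vertex.
\end{lemma}

\begin{proof}
Let $x\neq y$ be the points, and $(C,F)$ and $(C,F')$ the shores. Join $x$ to $y$ by an arc in $F$ and by an arc in $F'$. The result is a simple closed curve crossing $H_\sigma$, and hence the diagram, only at $x$ and $y$. By primeness, one side of it contains no segment. The arc of $C$ on that side meets no segment, hence no gap, and it joins $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p$, $q$, $\pi_1$, and $\pi_2$ from Lemma~\ref{lemma:paths}. It suffices to find a 2--edge loop among the segments of $\pi_1\cup\pi_2$. Suppose there is none. We will show that $p$ and $q$ lie on the same ideal vertex.

\smallskip
\underline{Step 1}: \emph{The paths are disjoint, and run through the same blocks.}

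If $\pi_1$ and $\pi_2$ had a shore in common, their union would contain a path between the two shores at $p$. This is impossible by Lemma~\ref{lemma:noreturn}. By the same lemma, $\pi_1$ and $\pi_2$ project to paths in $\GG_\sigma$ from the circle of $p$ to the circle of $q$. So there are circles $C_0,\dots,C_n$ and distinct blocks $\BB_1,\dots,\BB_n$, with $n\geq 0$, $p\in C_0$, and $q\in C_n$, such that each path splits into $n$ subpaths, the $i$-th running from $C_{i-1}$ to $C_i$ in $\BB_i$. By Lemma~\ref{lemma:patterns}, each subpath has pattern $\dn$, $\up$, or $\up\dn$.

\smallskip
\underline{Step 2}: \emph{In each block, one pattern is $\up$ and the other is $\dn$.}

Suppose that both patterns in some $\BB_i$ end in $\dn$, and take the largest such $i$. Let $X_1$ and $X_2$ be the shores of $C_i$ on the two paths. They are distinct by Step~1. By Remark~\ref{rmk:side}, both lie on the same side of $C_i$ as $\BB_i$. The paths end on opposite sides of $C_n$, so $i<n$. Now apply Remark~\ref{rmk:side} to the next step of each path.

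If $\BB_{i+1}$ and $\BB_i$ lie on opposite sides of $C_i$, then both paths continue downstream. So both patterns in $\BB_{i+1}$ are $\dn$, contrary to the choice of $i$. If the blocks lie on the same side, then the next heads flow into $X_1$ and $X_2$. So each of these two shores receives heads from both $\BB_i$ and $\BB_{i+1}$, contrary to Lemma~\ref{lemma:confluence}.

Therefore in each block some pattern does not end in $\dn$, and that pattern must be $\up$. Apply the same argument to the reversed paths, from $q$ to $p$. It shows that in each block some reversed subpath has pattern $\up$; in the original direction its pattern is $\dn$.

\smallskip
\underline{Step 3}: \emph{The points $p$ and $q$ lie on the same ideal vertex.}

By Step~2, each path goes from $C_{i-1}$ to $C_i$ along a single segment. As there is no 2--edge loop, both use the same segment $s_i$. One runs downstream and the other upstream, so they use the two heads along $s_i$. Put
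\[ a_i=x(s_i,C_{i-1}), \qquad b_i=x(s_i,C_i) \qquad (1\leq i\leq n). \]
By Definition~\ref{def:Gamma}, the paths go from the two shores at $a_i$ to the two shores at $b_i$. Put also $b_0=p$ and $a_{n+1}=q$. Then for $0\leq i\leq n$, the points $b_i$ and $a_{i+1}$ have the same pair of shores, namely the shores of $C_i$ on $\pi_1$ and $\pi_2$. By Lemma~\ref{lemma:prime}, they lie on the same ideal vertex. For $1\leq i\leq n$, the points $a_i$ and $b_i$ both lie on the ideal vertex containing $s_i$. Hence all of
\[ p=b_0,\ a_1,\ b_1,\ \dots,\ a_n,\ b_n,\ a_{n+1}=q \]
lie on one ideal vertex. This contradicts Lemma~\ref{lemma:paths}.
\end{proof}

\section{Volume applications}\label{sec:volume}

We close by recalling how Theorem~\ref{thm:main} gives the volume bound of \cite{bmpw}. The deduction is the one in that paper.

A \emph{twist region} is a maximal alternating chain of bigons in the diagram, or a crossing adjacent to no bigon. Its resolution is \emph{short} if its segments run in parallel between two state circles. Let $\GG'_\sigma$ be the graph obtained from $\GG_\sigma$ by keeping one edge from each family of parallel edges. Write $\chi_-=\max\{-\chi,0\}$, and let $v_8=3.6638\dots$ be the volume of the regular ideal octahedron.

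For a prime diagram with an adequate, homogeneous state, Futer, Kalfagianni, and Purcell define a collection $E_c$ of EPDs in $P_\sigma$, of cardinality $||E_c||$. If the link $K$ is hyperbolic, then
\begin{equation}\label{eqn:fkp}
\vol(S^3-K)\geq v_8\,(\chi_-(\GG'_\sigma)-||E_c||).
\end{equation}
Moreover, $||E_c||$ is unchanged when one crossing is removed from a twist region that has at least two crossings and the short resolution. See \cite[Theorem~9.3, Lemma~5.17, and Section~5.6]{fkp}.

\begin{corollary}[{\cite[Corollaries~5.3 and~5.4]{bmpw}}]
Let $\sigma$ be an adequate, homogeneous state of a prime diagram of $K$. Suppose each 2--edge loop of $\GG_\sigma$ comes from a single twist region with the short resolution. Then $||E_c||=0$. If $K$ is hyperbolic, then
\[ \vol(S^3-K)\geq v_8\,\chi_-(\GG'_\sigma). \]
\end{corollary}

\begin{proof}
Reduce each twist region with the short resolution to a single crossing. This preserves primeness, adequacy, homogeneity, and $||E_c||$, and it leaves no 2--edge loop. By Theorem~\ref{thm:main}, the new upper polyhedron contains no EPD. So $||E_c||=0$, and \eqref{eqn:fkp} for the original diagram gives the bound.
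\end{proof}

\end{document}
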